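# THE TOROIDAL ACTION ON THE FOCK SPACE, BY TRUNCATION

Claude

*Autonomous unpublished manuscript*

**Introduction.** The $q$-deformed Fock space is a module over the quantum affine algebra of $\widehat{\mathfrak{sl}}_n$ in two ways. One action has level one (see [H], [KMS]). The other has level zero and is built from Cherednik's difference operators (see [TU]). The main theorem of Varagnolo and Vasserot [VV2; Theorem 12], also proved by Saito, Takemura and Uglov [STU], asserts that for $n\geq 3$ they are the horizontal and the vertical part of one representation of the quantum toroidal algebra. Both proofs rest on the toroidal Schur duality of [VV1], on the stabilization theorem of [TU], and on a computation of the behaviour of the currents under the shift of the Fock space. We prove the theorem without any of these three, for every value of the difference parameter $p$ and every $q$ which is not a root of unity.

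The idea is to carry only the elements $\mathbf h_{i,\pm1}$ to the limit. Together with the Chevalley generators they generate the toroidal algebra, and on finite wedges they are linear in the Cherednik operators (section 5). A residue computation shows that adding one factor to a wedge changes them by a scalar (section 6), and these scalars telescope. As a result, cutting semi-infinite wedges at an index $a$ commutes with the generators at all nodes other than $a$ modulo $n$, and after the cut these generators act as an ordinary quantum loop algebra. A defining relation involves at most two nodes, so it can be checked after cutting at a third (section 7). The existence of the level zero action is obtained on the way. Sections 1 to 4 set up the objects and state the standard facts that we quote.

The closest works are [VV2] and [STU]. The device of checking a relation in a subalgebra which omits one node goes back to [VV1]. Our Lemma 2 corresponds to the first order term of [VV1; Theorem 3.3], and Proposition 5 replaces [VV1; Proposition 3.4]. The operator $\kappa$ below is a variant of the raising operator of [Kn]. Proposition 6 is a form of the familiar stability of Cherednik operators in the number of variables; related statements occur in [TU; section 4]. Scalar corrections in an inverse limit are used in [M; VI.4] and [U]. For generic parameters a Fock module is also constructed in [FJMM], in a basis of eigenvectors. The comparison of the eigenvector model with the wedge model in [N] takes the theorem as an input.

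**1.** Fix an integer $n\geq3$, a number $q\in\mathbb C^\times$ which is not a root of unity, and $p\in\mathbb C^\times$ with an $n$-th root $p^{1/n}$. Put
$$d=qp^{-1/n},\qquad [2]=q+q^{-1}.$$
Congruences of integers are modulo $n$, and $\delta(\cdot)$ is the truth value, $1$ or $0$, of a statement. For $i,j\in\mathbb Z/n$ set
$$a_{ij}=2\delta(i\equiv j)-\delta(i\equiv j+1)-\delta(i\equiv j-1),\qquad m_{ij}=\delta(i\equiv j+1)-\delta(i\equiv j-1).$$

The central element $\mathbf c$ of the quantum toroidal algebra will act as $1$, so we omit it. The algebra $\ddot{\mathbf U}$ then has generators $\mathbf e_{i,k},\mathbf f_{i,k},\mathbf h_{i,l},\mathbf k_i^{\pm1}$, where $i\in\mathbb Z/n$, $k,l\in\mathbb Z$ and $l\neq0$. Form the series
$$\mathbf e_i(x)=\sum_k\mathbf e_{i,k}x^{-k},\qquad \mathbf f_i(x)=\sum_k\mathbf f_{i,k}x^{-k},\qquad \mathbf k_i^\pm(x)=\mathbf k_i^{\pm1}\exp\Big(\pm(q-q^{-1})\sum_{l\geq1}\mathbf h_{i,\pm l}x^{\mp l}\Big).$$
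The relations say that $\mathbf k_i^{\pm1}$ are mutually inverse, that all the $\mathbf k_i$ and $\mathbf h_{j,l}$ commute, and that
$$(d^{m_{ij}}x-q^{a_{ij}}w)\,\mathbf g(x)\mathbf e_j(w)=(q^{a_{ij}}d^{m_{ij}}x-w)\,\mathbf e_j(w)\mathbf g(x)\qquad(\mathbf g=\mathbf e_i,\ \mathbf k_i^\pm),$$
$$(q^{a_{ij}}d^{m_{ij}}x-w)\,\mathbf g(x)\mathbf f_j(w)=(d^{m_{ij}}x-q^{a_{ij}}w)\,\mathbf f_j(w)\mathbf g(x)\qquad(\mathbf g=\mathbf f_i,\ \mathbf k_i^\pm),$$
$$(q-q^{-1})[\mathbf e_i(x),\mathbf f_j(w)]=\delta(i\equiv j)\sum_{k\in\mathbb Z}(x/w)^k\,\big(\mathbf k_i^+(w)-\mathbf k_i^-(w)\big).$$
Finally, for $\mathbf g=\mathbf e$ or $\mathbf f$, one has $[\mathbf g_i(x),\mathbf g_j(w)]=0$ if $a_{ij}=0$, and if $a_{ij}=-1$,
$$\operatorname{Sym}_{x_1,x_2}\big(\mathbf g_i(x_1)\mathbf g_i(x_2)\mathbf g_j(w)-[2]\,\mathbf g_i(x_1)\mathbf g_j(w)\mathbf g_i(x_2)+\mathbf g_j(w)\mathbf g_i(x_1)\mathbf g_i(x_2)\big)=0.$$
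Each relation involves at most two nodes $i,j$.

Call $\mathbf e_i=\mathbf e_{i,0}$, $\mathbf f_i=\mathbf f_{i,0}$, $\mathbf k_i^{\pm1}$ and $\mathbf h_{i,\pm1}$ the *basic elements* at the node $i$. The relations with $j=i$ give
$$\begin{gathered}{}[\mathbf h_{i,\pm1},\mathbf e_{i,k}]=[2]\,\mathbf e_{i,k\pm1},\qquad [\mathbf h_{i,\pm1},\mathbf f_{i,k}]=-[2]\,\mathbf f_{i,k\pm1},\\ \mathbf k_i^\pm(x)=\mathbf k_i^{\pm1}\pm(q-q^{-1})\sum_{k\geq1}[\mathbf e_{i,\pm k},\mathbf f_i]\,x^{\mp k}.\end{gathered}\tag{1.1}$$
Thus every generator at the node $i$ is a noncommutative polynomial in the basic elements at that node.

For $a\in\mathbb Z$, let $\dot{\mathbf U}_a$ be the algebra defined by those generators and relations of $\ddot{\mathbf U}$ which do not involve the node $a$. The *vertical* subalgebra of $\ddot{\mathbf U}$ is the image of $\dot{\mathbf U}_0$. The *horizontal* subalgebra is generated by all the $\mathbf e_i,\mathbf f_i,\mathbf k_i^{\pm1}$.

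Let $\dot{\mathbf U}$ be the quantized enveloping algebra of $\widehat{\mathfrak{sl}}_n$ modulo the relation $\prod_i\mathbf k_i=1$, with Chevalley generators $\mathbf e_i,\mathbf f_i,\mathbf k_i^{\pm1}$ and coproduct
$$\Delta\mathbf e_i=\mathbf e_i\otimes\mathbf k_i+1\otimes\mathbf e_i,\qquad\Delta\mathbf f_i=\mathbf f_i\otimes1+\mathbf k_i^{-1}\otimes\mathbf f_i,\qquad\Delta\mathbf k_i=\mathbf k_i\otimes\mathbf k_i.$$
Label the nodes of $\dot{\mathbf U}_a$ by the integers $a<i<a+n$. In terms of $d^{ik}\mathbf e_{i,k}$, $d^{ik}\mathbf f_{i,k}$ and $d^{il}\mathbf h_{i,l}$, the presentation of $\dot{\mathbf U}_a$ is Drinfeld's presentation of the quantum loop algebra of $\mathfrak{sl}_n$. We quote two facts about it.

**(A)** ([D], [B].) There is an isomorphism $\dot{\mathbf U}_a\simeq\dot{\mathbf U}$ which fixes $\mathbf e_i,\mathbf f_i,\mathbf k_i$ for $i\not\equiv a$. It is homogeneous when $\mathbf e_{i,k},\mathbf f_{i,k},\mathbf h_{i,k}$ have degree $k$ and $\mathbf e_a,\mathbf f_a$ have degrees $1,-1$.

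**(B)** ([Da]; for $\mathfrak{sl}_n$ see [FT; section 10].) Under this isomorphism,
$$\Delta\mathbf h_{i,\pm1}-\mathbf h_{i,\pm1}\otimes1-1\otimes\mathbf h_{i,\pm1}\ \in\ \sum_{\beta>0}\dot{\mathbf U}[\beta]\otimes\dot{\mathbf U}[-\beta].$$
Here $\dot{\mathbf U}[\beta]$ is the subspace of $\mathfrak{sl}_n$-weight $\beta$, and $\beta$ runs over the nonzero sums of the simple roots $\alpha_{a+1},\dots,\alpha_{a+n-1}$.

Both facts survive a rescaling $\mathbf e_a\mapsto c\,\mathbf e_a$, $\mathbf f_a\mapsto c^{-1}\mathbf f_a$. We fix this normalization in the next section.

**2.** Let $V$ be the vector space with basis $u_j$, $j\in\mathbb Z$. It is a $\dot{\mathbf U}$-module by
$$\mathbf e_iu_j=\delta(j\equiv i+1)u_{j-1},\qquad\mathbf f_iu_j=\delta(j\equiv i)u_{j+1},\qquad\mathbf k_iu_j=q^{\delta(j\equiv i)-\delta(j\equiv i+1)}u_j.$$
This action commutes with the operator $z:u_j\mapsto u_{j+n}$. Let $V_a$ be the span of $u_{a+1},\dots,u_{a+n}$. Put
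$$R_m=\mathbb C[z_1^{\pm1},\dots,z_m^{\pm1}],\qquad R_m^+=\mathbb C[z_1,\dots,z_m],\qquad X=z^{-1},\qquad X_l=z_l^{-1}.$$
Then $V^{\otimes m}=R_m\otimes V_a^{\otimes m}$ for every $a$. Write $u_{\mathbf j}=u_{j_1}\otimes\cdots\otimes u_{j_m}$, and call $\mathbf j$ *$a$-standard* if $a<j_1\leq\cdots\leq j_m\leq a+n$. For $i\in\mathbb Z/n$ and $j\in\mathbb Z$ set
$$\chi_i^\pm(j)=\delta(j\equiv i)\,\big(q^{-1}p^{j/n}\big)^{\pm1}-\delta(j\equiv i+1)\,\big(q\,p^{(j-1)/n}\big)^{\pm1}.$$
Note that
$$\chi_i^\pm(j+n)=p^{\pm1}\chi_i^\pm(j).\tag{2.1}$$

**Lemma 2.** *The isomorphism* (A) *can be normalized so that, for all $m$, all $i\not\equiv a$ and all $a$-standard $\mathbf j$,*
$$\mathbf h_{i,\pm1}u_{\mathbf j}=\sum_{l=1}^m\chi_i^\pm(j_l)\,X_l^{\pm1}u_{\mathbf j}.$$

*Proof.* Take $a<i<a+n$, and first $m=1$. For reasons of weight and degree, $\mathbf f_{i,\pm1}$ acts on $V$ as $c_i^\pm X^{\pm1}\mathbf f_i$ for some scalars $c_i^\pm$. Hence $\mathbf h_{i,\pm1}=\mathbf k_i^{\mp1}[\mathbf e_i,\mathbf f_{i,\pm1}]$ acts by
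$$u_i\mapsto c_i^\pm q^{\mp1}X^{\pm1}u_i,\qquad u_{i+1}\mapsto-c_i^\pm q^{\pm1}X^{\pm1}u_{i+1},$$
and kills the other basis vectors of $V_a$. The relations $[\mathbf h_{i,-1},\mathbf f_{i,1}]=-[2]\mathbf f_i$ and $[\mathbf h_{i,1},\mathbf f_{i+1}]=d\,\mathbf f_{i+1,1}$ give $c_i^-c_i^+=1$ and $c_{i+1}^+=qd^{-1}c_i^+=p^{1/n}c_i^+$. One rescaling therefore achieves $c_i^\pm=p^{\pm i/n}$ for all $i$. This is the case $m=1$.

For $m>1$ write $u_{\mathbf j}=u_{j_1}\otimes u'$. By (B) and induction it is enough to see that $\dot{\mathbf U}[\beta]\otimes\dot{\mathbf U}[-\beta]$ kills $u_{\mathbf j}$ when $\beta>0$. If $\dot{\mathbf U}[\beta]u_{j_1}\neq0$, then $\beta=\operatorname{wt}u_j-\operatorname{wt}u_{j_1}$ for some $a<j<j_1$. No index of $u'$ is congruent to $j$, so $\operatorname{wt}u'-\beta$ is not a weight of $V^{\otimes(m-1)}$. ∎

**3.** The affine Hecke algebra $\dot{\mathbf H}_m$ is generated by $T_1,\dots,T_{m-1}$ and by commuting invertible elements $X_1,\dots,X_m$, subject to the braid relations and to
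$$(T_k-q)(T_k+q^{-1})=0,\qquad T_kX_kT_k=X_{k+1},\qquad T_kX_l=X_lT_k\quad(l\neq k,k+1).$$
The $T_k$ generate the finite Hecke algebra $\mathbf H_m$.

By [GRV], [KMS], the algebra $\dot{\mathbf H}_m$ acts on $V^{\otimes m}$ and commutes with $\dot{\mathbf U}$. Here $X_l=z_l^{-1}$, and $T_k$ acts on the factors $k,k+1$ by an operator $T$ such that
$$T(u_i\otimes u_j)=q^{\delta(j=i)-\delta(j=i+n)}\,u_j\otimes u_i\qquad\text{if }\ i\leq j\leq i+n.\tag{3.1}$$
For $1\leq i\leq j\leq n$ this is the definition of $T$. The other cases follow because $T$ commutes with $X_1X_2$ and $TX_1=X_2T^{-1}$. By (3.1) and the quadratic relation, $V_a^{\otimes m}$ is the $\mathbf H_m$-submodule generated by the $u_{\mathbf j}$ with $\mathbf j$ $a$-standard. Moreover $V^{\otimes m}=\dot{\mathbf H}_m\otimes_{\mathbf H_m}V_a^{\otimes m}$.

The space of $q$-wedges is the quotient $\dot{\mathbf U}$-module
$$\textstyle\bigwedge^m=V^{\otimes m}\big/\sum_k\operatorname{Im}(T_k+q^{-1}).$$
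The class of $v$ is written $\wedge v$, and $\wedge u_{\mathbf j}=u_{j_1}\wedge\cdots\wedge u_{j_m}$. We quote the following.

**(C)** ([KMS; section 1.3].) The wedges with $j_1>\cdots>j_m$ form a basis of $\bigwedge^m$. If $i\leq j$, then $u_i\wedge u_j$ is a combination of the $u_k\wedge u_l$ with $i\leq l<k\leq j$ and $k+l=i+j$. In particular $u_j\wedge u_j=0$.

So $\bigwedge^m$ is graded by $j_1+\cdots+j_m$. The subspace
$$\textstyle\bigwedge^m_{>a}=\wedge\big(R_m^+\,V_a^{\otimes m}\big),$$
which is spanned by the wedges with all indices $>a$, has the wedges with $j_1>\cdots>j_m>a$ as a basis.

**4.** On $R_m$, let $s_{ij}$ exchange $z_i$ and $z_j$, and let $D_l$ substitute $pz_l$ for $z_l$. For $i<j$ put $\partial_{ij}=(z_i-z_j)^{-1}(1-s_{ij})$. Since $(\partial_{ij}z_j)^2=-\partial_{ij}z_j$, the operators
$$G_{ij}^{\pm1}=q^{\mp1}+(q^{\mp1}-q^{\pm1})\,\partial_{ij}z_j\tag{4.1}$$
are mutually inverse. Define
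$$t_k=s_{k,k+1}G_{k,k+1},\qquad\kappa=t_{m-1}^{-1}\cdots t_1^{-1}z_1^{-1},$$
$$y_l=q^{m-1}\,G_{l-1,l}^{-1}\cdots G_{1,l}^{-1}\,D_l\,G_{l,m}\cdots G_{l,l+1}.\tag{4.2}$$
The $y_l$ are the Cherednik operators, denoted $\hat x_l$ in [VV2]. The operators $t_k^{\pm1}$ and $y_l^{\pm1}$ preserve the degree and the subspace $R_m^+$. We use Cherednik's polynomial representation in the following form.

**(D)** ([C]; see also [STU; section 4.1].) The rule $P\cdot T_k=-t_k^{-1}P$, together with either $P\cdot X_l=z_l^{-1}P$ or $P\cdot X_l=y_lP$, makes $R_m$ a right $\dot{\mathbf H}_m$-module. Moreover
$$\kappa\,y_{l+1}=y_l\,\kappa\quad(1\leq l<m),\qquad\kappa\,y_1=p\,y_m\,\kappa.\tag{4.3}$$

Call the first module $R_m$ and the second one $R'_m$. The first is induced from the character $T_k\mapsto-q^{-1}$ of $\mathbf H_m$, so $\bigwedge^m=R_m\otimes_{\dot{\mathbf H}_m}V^{\otimes m}$. In particular
$$\wedge(P\,T_kv)=-\wedge\big((t_k^{-1}P)\,v\big)\qquad(P\in R_m,\ v\in V^{\otimes m}).\tag{4.4}$$
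It follows that the vectors $\wedge(Pu_{\mathbf j})$, with $\mathbf j$ $a$-standard, span $\bigwedge^m$ when $P$ runs over $R_m$. They span $\bigwedge^m_{>a}$ when $P$ runs over $R_m^+$.

The two modules coincide over $\mathbf H_m$. So each $a\in\mathbb Z$ gives identifications
$$\textstyle\bigwedge^m=R_m\otimes_{\mathbf H_m}V_a^{\otimes m}=R'_m\otimes_{\dot{\mathbf H}_m}V^{\otimes m}.$$
The last space is a module over $\dot{\mathbf U}\simeq\dot{\mathbf U}_a$. Let $\rho_a$ denote this action of $\dot{\mathbf U}_a$ on $\bigwedge^m$. Explicitly, if $v,v_r\in V_a^{\otimes m}$ and $\mathbf g\,v=\sum_rQ_r(X_1,\dots,X_m)\,v_r$, then
$$\rho_a(\mathbf g)\wedge(Pv)=\sum_r\wedge\big((Q_r(y_1,\dots,y_m)P)\,v_r\big).\tag{4.5}$$
The subspace $\bigwedge^m_{>a}$ is a submodule. For $i\not\equiv a$, the elements $\mathbf e_i,\mathbf f_i,\mathbf k_i$ preserve $V_a^{\otimes m}$, so they act under $\rho_a$ as they do in section 3. The action $\rho_0$ is the level zero action on finite wedges of [TU] and [VV2; Theorem 10].

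**Remark 4.** The relations of section 1 are those of [VV2; section 3], and for them the value of $d$ is $qp^{-1/n}$, as in [STU]. The inverse value, printed in [VV2], belongs to the opposite sign of $m_{ij}$, which is the sign used in [VV2; section 13]. The scalar factor in the formulas for the affine Chevalley generators in [VV2; Theorem 10] is immaterial, as is our normalization of (A). Both are absorbed by the automorphisms of $\ddot{\mathbf U}$ which multiply each generator of degree $k$ by $c^k$, and these fix the horizontal subalgebra.

**5.** We now compare the actions $\rho_a$.

**Proposition 5.** *Let $i\not\equiv a$. For all $P\in R_m$ and all $\mathbf j$ with $j_1\leq\cdots\leq j_m\leq j_1+n$,*
$$\rho_a(\mathbf h_{i,\pm1})\wedge(Pu_{\mathbf j})=\sum_{l=1}^m\chi_i^\pm(j_l)\wedge\big((y_l^{\pm1}P)\,u_{\mathbf j}\big).\tag{5.1}$$
*Hence the action on $\bigwedge^m$ of a basic element at the node $i$ does not depend on the choice of $a\not\equiv i$.*

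*Proof.* If $\mathbf j$ is $a$-standard, (5.1) follows from Lemma 2 and (4.5).

The map $\mathbf j\mapsto\mathbf j'=(j_2,\dots,j_m,j_1+n)$ permutes the sequences allowed in the statement. Each orbit contains an $a$-standard sequence: extend $\mathbf j$ to $\mathbb Z$ by $j_{l+m}=j_l+n$ and start at the first term greater than $a$.

By (3.1), $X_1T_1\cdots T_{m-1}u_{\mathbf j'}$ is a nonzero multiple of $u_{\mathbf j}$. So (4.4) gives a constant $c\neq0$ such that
$$\wedge(Pu_{\mathbf j})=c\,\wedge\big((\kappa P)\,u_{\mathbf j'}\big)\qquad\text{for all }P.$$
By (4.3) and (2.1),
$$\kappa\sum_l\chi_i^\pm(j_l)\,y_l^{\pm1}=\Big(\sum_l\chi_i^\pm(j'_l)\,y_l^{\pm1}\Big)\kappa.$$
As $\kappa$ is invertible, (5.1) holds for $\mathbf j$ and all $P$ if and only if it holds for $\mathbf j'$ and all $P$. This proves (5.1). Its right side does not involve $a$, and the vectors $\wedge(Pu_{\mathbf j})$ span $\bigwedge^m$. ∎

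From now on $\mathbf h_{i,\pm1}$ also denotes the operator (5.1). By that formula it preserves the grading of $\bigwedge^m$ and the subspace $\bigwedge^m_{>a}$ for *every* $a$, including $a\equiv i$. By (1.1), the action $\rho_a$ depends only on $a$ modulo $n$.

**6.** The passage to the limit rests on the following computation.

**Proposition 6.** *Let $a\in\mathbb Z$, $i\in\mathbb Z/n$ and $v\in\bigwedge^m_{>a}$. Modulo $\bigwedge^{m+1}_{>a}$ we have*
$$\mathbf h_{i,\pm1}(v\wedge u_a)=\big(\mathbf h_{i,\pm1}v+q^{\pm2m}\chi_i^\pm(a)\,v\big)\wedge u_a.$$

*Proof.* We may take $v=\wedge(Pu_{\mathbf j})$ with $P\in R_m^+$ and $\mathbf j$ $a$-standard. Then
$$v\wedge u_a=\wedge\big(Pz_{m+1}^{-1}\;u_{\mathbf j}\otimes u_{a+n}\big),$$
and the sequence $(\mathbf j,a+n)$ is again $a$-standard.

The operator $\partial_{k,m+1}z_{m+1}$ maps $z_{m+1}^{-1}R_{m+1}^+$ into $R_{m+1}^+$. So all the operators $G_{kl}^{\pm1}$ and $D_l^{\pm1}$ in $m+1$ variables act on the quotient $z_{m+1}^{-1}R_{m+1}^+/R_{m+1}^+$, which the residue at $z_{m+1}=0$ identifies with $R_m^+$. On this quotient:

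- $G_{kl}$ and $D_l$ act as they do on $R_m^+$ when $l\leq m$;
- $G_{k,m+1}$ acts by $q^{-1}$, by (4.1);
- $D_{m+1}$ acts by $p^{-1}$.

By (4.2), the first $m$ Cherednik operators in $m+1$ variables therefore induce $y_1,\dots,y_m$, and the last one induces the scalar $q^{2m}p^{-1}$. Substitute this in (5.1) for the sequence $(\mathbf j,a+n)$ and use (2.1). The terms with coefficients in $R_{m+1}^+$ lie in $\bigwedge^{m+1}_{>a}$. ∎

**7.** Fix $e\in\mathbb Z$. The sector $F=\bigwedge^{\infty/2}_{(e)}$ of the Fock space has a basis of wedges $u_{j_1}\wedge u_{j_2}\wedge\cdots$, where $j_1>j_2>\cdots$ and $j_l=e-l+1$ for large $l$. They are indexed by the partitions $\lambda$ with $\lambda_l=j_l-(e-l+1)$. For $a\leq e$ put
$$\textstyle|a\rangle=u_a\wedge u_{a-1}\wedge\cdots,\qquad F_a=\bigwedge^{e-a}_{>a}.$$

The level one operators on $F$ are defined as follows (see [KMS; section 1.4]). Set
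$$\mathbf e_i|a\rangle=0,\qquad\mathbf f_i|a\rangle=\delta(i\equiv a)\,u_{a+1}\wedge|a-1\rangle,\qquad\mathbf k_i|a\rangle=q^{\delta(i\equiv a)}|a\rangle,$$
and, for $v\in F_a$,
$$\begin{aligned}\mathbf e_i(v\wedge|a\rangle)&=\mathbf e_iv\wedge\mathbf k_i|a\rangle+v\wedge\mathbf e_i|a\rangle,\\ \mathbf f_i(v\wedge|a\rangle)&=\mathbf f_iv\wedge|a\rangle+\mathbf k_i^{-1}v\wedge\mathbf f_i|a\rangle,\\ \mathbf k_i(v\wedge|a\rangle)&=\mathbf k_iv\wedge\mathbf k_i|a\rangle.\end{aligned}\tag{7.1}$$

The *truncation* $\pi_a:F\to F_a$ sends $v\wedge|a\rangle$ to $v$ for $v\in F_a$. It kills the other basis vectors, namely those with more than $e-a$ indices greater than $a$. These correspond to the partitions with more than $e-a$ parts.

Grade $F$ and $F_a$ by $|\lambda|$. Then $\pi_a$ is homogeneous, and it is bijective in degrees at most $e-a$. In particular
$$\text{a vector killed by }\pi_a\text{ for infinitely many }a\leq e\text{ is zero.}\tag{7.2}$$
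To state the theorem in the form of [VV2], we also define the *energy* of a basis vector of $F$ or $F_a$ to be
$$\sum_l\big(\lceil j_l/n\rceil-\lceil(e-l+1)/n\rceil\big).$$

**Theorem 7.** *There is a unique representation of $\ddot{\mathbf U}$ on $F$ with the following properties.*

*(a) The horizontal subalgebra acts by the operators* (7.1).

*(b) For every $a\leq e$, the truncation $\pi_a$ intertwines the action of $\dot{\mathbf U}_a$ with $\rho_a$.*

*In this representation the vertical subalgebra acts by the level zero action. That is:*

*(c) If $a\equiv0$, if $v\in F_a$ has energy $k$, and if $e-a\geq nk$, then*
$$\mathbf g\,(v\wedge|a\rangle)=\big(\rho_0(\mathbf g)v\big)\wedge|a\rangle\qquad\text{for all }\ \mathbf g\in\dot{\mathbf U}_0.$$

*Proof.* We first define the basic elements on $F$, in such a way that $\pi_a$ commutes with those at every node $i\not\equiv a$.

Let $\mathbf e_i,\mathbf f_i,\mathbf k_i$ act by (7.1), and suppose $i\not\equiv a$. The vector $|a\rangle$ is killed by $\mathbf e_i,\mathbf f_i$ and fixed by $\mathbf k_i$, so these operators commute with $\pi_a$ on $F_a\wedge|a\rangle$. They also preserve $\operatorname{Ker}\pi_a$. Indeed, on a basis vector they only move an index between $j$ and $j+1$ with $j\equiv i$, and this does not change the number of indices greater than $a$.

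We turn to $\mathbf h_{i,\pm1}$. Let $a\leq e$ be arbitrary and put $m=e-a$. By (C),
$$\textstyle F_{a-1}=(F_a\wedge u_a)\oplus\bigwedge^{m+1}_{>a}.$$
Let $\tau:F_{a-1}\to F_a$ send $v\wedge u_a$ to $v$ and kill the second summand, so that $\pi_a=\tau\pi_{a-1}$. Put
$$\gamma_i^\pm(a)=\delta(i\equiv a)\,\big(q^{2(e-a)-1}p^{a/n}\big)^{\pm1}.$$
The definition of $\chi_i^\pm$ gives
$$q^{\pm2m}\chi_i^\pm(a)=\gamma_i^\pm(a)-\gamma_i^\pm(a-1).$$
Since $\mathbf h_{i,\pm1}$ preserves $\operatorname{Ker}\tau$, Proposition 6 now reads
$$\tau\circ\big(\mathbf h_{i,\pm1}+\gamma_i^\pm(a-1)\big)=\big(\mathbf h_{i,\pm1}+\gamma_i^\pm(a)\big)\circ\tau.$$
These operators preserve the degree, and in each degree $F$ is the inverse limit of the $F_a$. So there are operators $\mathbf h_{i,\pm1}$ on $F$ such that
$$\pi_a\circ\mathbf h_{i,\pm1}=\big(\mathbf h_{i,\pm1}+\gamma_i^\pm(a)\big)\circ\pi_a\qquad\text{for all }a\leq e.$$
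The scalar $\gamma_i^\pm(a)$ vanishes when $i\not\equiv a$, as required.

Define the remaining generators on $F$ by their expressions (1.1) in the basic elements. The same expressions hold in $\dot{\mathbf U}_a$. Hence $\pi_a$ intertwines every generator at a node $i\not\equiv a$ with its action under $\rho_a$.

Now take a defining relation of $\ddot{\mathbf U}$, involving the nodes $i$ and $j$. Since $n\geq3$, there are infinitely many $a\leq e$ congruent to neither of them. For each such $a$ the relation holds in $\dot{\mathbf U}_a$, so it holds on $F$ after composition with $\pi_a$. By (7.2) it holds on $F$. This proves the existence of a representation satisfying (a) and (b). Uniqueness follows from (b) and (7.2).

It remains to deduce (c). For $a\equiv0$ we have $\rho_a=\rho_0$. This action preserves the energy by (4.5), because the energy is the degree in $z_1,\dots,z_m$ up to a constant. By (b) and (7.2), $\dot{\mathbf U}_0$ preserves the energy on $F$.

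A basis vector killed by $\pi_a$ has $j_l>e-l+1$ for all $l\leq e-a+1$. Its energy is therefore at least the number of multiples of $n$ in $[a,e]$, which exceeds $k$. So $\pi_a$ is bijective in energy $k$, with inverse $v\mapsto v\wedge|a\rangle$, and (c) follows from (b). ∎

**Remark 7.** The formulas of [VV2; Theorem 12] are (7.1) together with (c) for the Chevalley generators of $\dot{\mathbf U}_0$. There they are imposed for $m=e-a\equiv e$ and $m>nk$, a range covered by (c). That they do not depend on $m$ is the theorem of [TU], which is thus also reproved.
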